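\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\na}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small obstacle surrounded by vorticity]{Two Dimensional Incompressible Ideal Flow Around a Small Obstacle Surrounded by Vorticity}
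\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two dimensional Euler equations outside an obstacle which contracts to a point. The theorems of Iftimie, Lopes Filho and Nussenzveig Lopes (smooth obstacle) and of Lacave (curve) concern the dilations of a fixed regular shape, and a smooth vorticity supported away from the limit point. We remove both the condition on the shape and the condition on the support. The obstacles are arbitrary continua, and the initial vorticity is integrable, bounded, and Lipschitz at the limit point. We show that the whole family of solutions converges, at an algebraic rate when the circulation is not zero. The main step is a uniqueness theorem for the Euler equations with a fixed point vortex, which is obtained by averaging the fast rotation around the vortex.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the limit of a planar ideal flow when an obstacle contracts to a point. Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN} discovered that the circulation around a smooth obstacle survives in this limit as a fixed point vortex, and Lacave \cite{Lac} reached the same conclusion for a small curve. In both works the fluid is irrotational near the obstacle. This hypothesis keeps the vorticity away from the singularity of the limit velocity. It is also what makes the limit solution unique, and hence what allows the whole family to converge. We ask here what happens when the vorticity reaches the obstacle.

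For $\e>0$, let $\cC_\e\subset\overline{B(0,\e)}$ be a compact connected set with more than one point, whose complement $\Pi_\e$ is connected. We call such a set an \emph{obstacle}. No regularity is required, and the shapes for different $\e$ need not be related. Let $\cT_\e$ be a biholomorphism from $\Pi_\e$ onto $\{|z|>1\}$ fixing $\infty$. With $z^*=z/|z|^2$, we set
\[
G_\e(x,y)=\frac1{2\pi}\ln\frac{|\cT_\e(x)-\cT_\e(y)|}{|\cT_\e(x)-\cT_\e(y)^*|\,|\cT_\e(y)|},
\qquad H(x)=\frac{x^\perp}{2\pi|x|^2}.
\]
The velocity with vorticity $\om^\e$ and circulation $\gamma$ around $\cC_\e$, tangent to the obstacle and vanishing at infinity, is given by the Biot-Savart law
\begin{equation}\label{BS}
u^\e=\na^\perp\Bigl(\int_{\Pi_\e}G_\e(\cdot,y)\,\om^\e(y)\,dy+\frac{\gamma+\int\om^\e}{2\pi}\ln|\cT_\e|\Bigr).
\end{equation}

\begin{definition}\label{def:weak}
Let $\om_0\in L^1\cap L^\infty(\R^2)$ and $\gamma\in\R$. A weak solution outside $\cC_\e$ is a pair $(u^\e,\om^\e)$, where $\om^\e\in L^\infty(\R^+;L^1\cap L^\infty(\Pi_\e))$ and $u^\e$ is given by \eqref{BS}, such that
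\[
\pd_t\om^\e+\diver(u^\e\om^\e)=0,\qquad \om^\e(0)=\om_0|_{\Pi_\e},
\]
in the sense of distributions on $[0,\infty)\times\Pi_\e$. We extend $u^\e$ and $\om^\e$ by zero to $\cC_\e$.
\end{definition}

The solutions considered in \cite{ILN,Lac} are of this type. For a general obstacle, existence is due to G\'erard-Varet and Lacave \cite{GVL}. We do not need these solutions to be unique. The limit system is
\begin{equation}\label{limit}
\pd_t\om+\diver(u\om)=0,\qquad u=H*\om+\gamma H,\qquad \om(0)=\om_0 .
\end{equation}
Its weak solutions are the functions $\om\in L^\infty(\R^+;L^1\cap L^\infty(\R^2))$ which satisfy it in the sense of distributions on $[0,\infty)\times\R^2$. The results of \cite{ILN,Lac}, combined with the uniqueness theorem of Lacave and Miot \cite{LM}, can be summarized as follows.

\begin{theorem}[\cite{ILN,Lac,LM}]\label{old}
Let $\cC_\e=\e\cC$, where $\cC$ is a smooth closed Jordan domain or a smooth Jordan arc, and let $\om_0\in C_c^\infty(\R^2\setminus\{0\})$. Then $u^\e\to u$ in $L^1_\loc(\R^+\times\R^2)$ and $\om^\e\to\om$ weak-$*$ in $L^\infty$, where $(u,\om)$ is the unique weak solution of \eqref{limit}.
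\end{theorem}

We replace the hypothesis on $\om_0$ by the existence of constants $c_0$ and $M$ such that
\begin{equation}\label{hyp}
\|\om_0\|_{L^1}+\|\om_0\|_{L^\infty}\le M,\qquad |\om_0(x)-c_0|\le M|x|\quad\text{for a.e. }x .
\end{equation}
The second inequality is a condition at the origin only. It holds for every $\om_0\in C^1_c(\R^2)$, wherever its support lies. Our first result concerns the limit system.

\begin{theorem}\label{unique}
Let $\gamma\in\R$ and let $\om_0$ satisfy \eqref{hyp}. Then \eqref{limit} has exactly one weak solution.
\end{theorem}

Our main result is the corresponding convergence theorem.

\begin{theorem}\label{main}
Let $\gamma\in\R$ and $\om_0\in L^1\cap L^\infty(\R^2)$. If $\gamma\ne0$, assume \eqref{hyp}. Let $(u^\e,\om^\e)$ be any weak solutions outside any obstacles $\cC_\e$, and let $(u,\om)$ be the unique weak solution of \eqref{limit}. Then, for every $T>0$, as $\e\to0$:
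\begin{itemize}
\item[(a)] $u^\e\to u$ in $L^\infty(0,T;L^p_\loc(\R^2))$ for $1\le p<2$;
\item[(b)] $\om^\e\to\om$ in $C([0,T];L^q(\R^2))$ for $1\le q<\infty$, and weak-$*$ in $L^\infty(\R^+\times\R^2)$;
\item[(c)] if $\gamma\neq0$, there are $\kappa,C,\e_0>0$, depending only on $T$, $\gamma$ and $M$, such that
\[
|u^\e(t,x)-u(t,x)|\le C\Bigl(\e^\kappa+\frac{\e}{|x|^2}\Bigr)\qquad\text{for }\e\le\e_0,\ 0\le t\le T,\ |x|\ge2\e .
\]
\end{itemize}
Without \eqref{hyp}, every sequence $\e_k\to0$ has a subsequence along which (a) and (b) hold for some weak solution of \eqref{limit}.
\end{theorem}

For smooth compactly supported data, the small obstacle limit therefore holds with no further hypothesis. For $\gamma\neq0$ and a vorticity which is merely bounded, we obtain only subsequential convergence. We neither prove nor disprove uniqueness in that class (see Remark \ref{rem:limit}).

System \eqref{limit} was studied by Marchioro \cite{Mar}. It is a relative of the vortex-wave system of Marchioro and Pulvirenti \cite{MP1}, in which the vortex moves with the fluid. The classical uniqueness theorems for these systems require the vorticity to be constant near the vortex \cite{Mar,Sta,LM}. The closest result to Theorem \ref{unique} is due to Meyer \cite{Mey}, who proved uniqueness for the moving vortex when $\om_0-c_0$ vanishes at the vortex to some order $\alpha>2$. This excludes generic smooth data. Meyer singles out $\alpha=1$ as the desirable improvement, and suggests that it should come from the oscillation of the terms which his proof estimates in absolute value. We prove such a cancellation for the fixed vortex, which is the one produced by a small obstacle. The moving vortex is not treated here.

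Let us describe the argument. As in \cite{MP2}, we compare the trajectories of two solutions. Consider a particle at distance $r$ from the vortex. Let $z$ be the difference of its two positions, let $p$ be the difference of the two values of the stream function at the particle, and let $L$ be the logarithmic loss of Yudovich's argument. The stream function was used in \cite{Mar} to keep particles off the vortex, and in \cite{Mey} to measure their separation. Direct estimates give, schematically,
\[
\dot z\lesssim p/r+Lz,\qquad \dot p\lesssim (L+rL^2)z .
\]
The resulting growth rate $\sqrt{L/r}$ is too large when $r\ll1/L$. However, two particles on different streamlines pass each other quickly. Their interaction is thus close to a time derivative, as in the classical method of averaging. We remove this derivative scale by scale, regularizing the small divisor for particles on almost the same streamline. What remains is $\dot p\lesssim rL^2z$, and the growth rate becomes $L$, as for a flow without vortex. That a second order system tolerates two logarithms is an idea from the Vlasov-Poisson equation \cite{Mio,Iac}.

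There are four further sections. Section \ref{sec:conf} shows that any obstacle acts as a point vortex up to a small error. Section \ref{sec:apriori} contains the estimates for approximate solutions of \eqref{limit}, and Section \ref{sec:stab} proves that two such solutions stay close. The theorems are deduced in Section \ref{sec:limit}. A list of notations closes the paper.

\section{Conformal mapping}\label{sec:conf}

\subsection{Biot-Savart law}
We avoid any estimate of $\cT_\e'$ by representing the obstacle as a measure.

\begin{lemma}\label{lem:BS}
Let $\om^\e\in L^1\cap L^\infty(\Pi_\e)$ and let $u^\e$ be given by \eqref{BS}. There is a signed measure $\nu$ on $\cC_\e$, of total mass $\gamma$ and total variation at most $V=|\gamma|+2\|\om^\e\|_{L^1}$, such that $u^\e=H*\om^\e+H*\nu$ in $\Pi_\e$. The field $f^\e=H*\nu-\gamma H$ is divergence free and satisfies
\begin{equation}\label{feps}
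|f^\e(x)|+|x|\,|\na f^\e(x)|\le \frac{CV\e}{|x|^{2}}\quad(|x|\ge2\e),\qquad
\|f^\e\|_{L^p(\R^2)}\le C_pV\e^{\frac2p-1}\quad(1<p<2),
\end{equation}
with constants independent of the obstacle.
\end{lemma}

\begin{proof}
Let $\mu_y$ be the harmonic measure of $\Pi_\e\cup\{\infty\}$ with pole $y$, a probability measure on $\cC_\e$. For fixed $x\in\Pi_\e$, the function
\[
y\mapsto \ln|x-y|-\ln|\cT_\e(y)|-2\pi G_\e(x,y)
\]
is bounded and harmonic in $\Pi_\e\cup\{\infty\}$. It tends to $\ln|x-z|$ at each boundary point $z$, because $|\cT_\e(y)|\to1$ there. It is therefore equal to $\int\ln|x-z|\,d\mu_y(z)$. Letting $y\to\infty$, we find that $\ln|\cT_\e(x)|-\int\ln|x-z|\,d\mu_\infty(z)$ is constant. Inserting these two identities in \eqref{BS} gives the representation, with
\[
\nu=\Bigl(\gamma+\int\om^\e\Bigr)\mu_\infty-\int\mu_y\,\om^\e(y)\,dy .
\]
Since $f^\e(x)=\int(H(x-z)-H(x))\,d\nu(z)$, the bounds follow from $|H(x-z)-H(x)|=|z|/(2\pi|x||x-z|)$ and the corresponding estimate for $\na H$.
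\end{proof}

\subsection{Conservation of the vorticity norms}
We use the following local form of the theorem of DiPerna and Lions \cite{DL}. Let $u\in L^\infty_tW^{1,2}_\loc(U)$ be divergence free in an open set $U$, and let $\om$ be a bounded weak solution of the transport equation in $U$. Then $\beta(\om)$ is a solution for every $\beta\in C^1(\R)$, with initial value $\beta(\om(0))$. By polarization, a product of bounded solutions is a solution.

\begin{lemma}\label{lem:cons}
Let $\om$ be a weak solution outside $\cC_\e$, or a weak solution of \eqref{limit}. After modification on a null set of times, $\om\in C(\R^+;L^q)$ for $1\le q<\infty$, and $\|\om(t)\|_{L^q}$ is constant for $1\le q\le\infty$.
\end{lemma}

\begin{proof}
Let $U=\Pi_\e$ in the first case and $U=\R^2\setminus\{0\}$ in the second. We construct cutoff functions $0\le\chi_\eta\le1$, vanishing near $\pd U$, equal to $1$ near infinity and tending to $1$ pointwise in $U$, such that
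\begin{equation}\label{noflux}
\int_0^T\!\!\int_U|u\cdot\na\chi_\eta|\,dx\,dt\to0\qquad\text{as }\eta\to0 .
\end{equation}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For \eqref{limit}, we take $\chi_\eta=\chi(|x|/\eta)$. Then $H\cdot\na\chi_\eta=0$ and $H*\om$ is bounded, so \eqref{noflux} holds.

Outside $\cC_\e$, we take $\chi_\eta=\chi((|\cT_\e|-1)/\eta)$. If $z=\cT_\e(x)=se^{i\theta}$ and $w=\cT_\e(y)$, then
\[
-4\pi G_\e(x,y)=\ln\Bigl(1+\frac{(s^2-1)(|w|^2-1)}{|z-w|^2}\Bigr).
\]
As a function of $\theta$, this is positive and monotone on each of two half circles. Its total variation is thus at most twice its maximum. The term $\ln|\cT_\e|$ in \eqref{BS} does not depend on $\theta$, and the form $\na^\perp F_1\cdot\na F_2\,dx$ is conformally invariant. Hence
\[
\int|u\cdot\na\chi_\eta|\le C\!\int k_\eta(|\cT_\e(y)|)\,|\om(t,y)|\,dy,\quad
k_\eta(\lambda)=\frac1\eta\int_{1+\eta}^{1+2\eta}\!\ln\Bigl(1+\frac{(s^2-1)(\lambda^2-1)}{(s-\lambda)^2}\Bigr)ds .
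\]
For $\eta\le 1$, the fraction is at most $C\eta(\lambda+1)/(\lambda-1)$ if $\lambda\ge1+4\eta$, and at most $C\eta^2/(s-\lambda)^2$ otherwise. So $k_\eta$ is uniformly bounded and tends to $0$ pointwise on $(1,\infty)$. Dominated convergence gives \eqref{noflux}.

We now choose the representative of $\om$ which is weakly continuous in $L^2$. It solves the equation starting from any time $t_0$. We test the equation for $|\om|^q$, $1<q<\infty$, against $\chi_\eta$ times a cutoff at infinity, where $u$ is bounded. This gives $\|\om(t)\|_{L^q}=\|\om(t_0)\|_{L^q}$ for a.e. $t>t_0$. As $t_0$ is arbitrary, the norm is constant. The cases $q=1,\infty$ follow by taking limits in $q$. Weak continuity and constancy of the norm give continuity in $L^2$. Continuity in $L^1$ follows by the Riesz-Scheff\'e lemma, and in $L^q$ by interpolation.
\end{proof}

\section{{\it A priori} estimates}\label{sec:apriori}

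In this section and the next one, $\gamma\ne0$ and \eqref{hyp} holds. The changes $\om\mapsto\lambda\om(\lambda t,x)$ and $\om\mapsto-\om(t,x_1,-x_2)$ allow us to assume that $\gamma=2\pi$. We identify $\R^2$ with $\mathbb C$, so that
\[
x^\perp=ix,\qquad x\cdot y=\re(x\bar y),\qquad \gamma H(x)=ix/|x|^2 .
\]
We fix $T>0$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $T$ and $M$, and we write $\jb{x}=(1+|x|^2)^{1/2}$. The parameter $\rho>0$ is always small in terms of $T$ and $M$, and
\[
L=\ln(1/\rho),\qquad \delta=\rho^{1/3}.
\]

\begin{definition}\label{def:rho}
A $\rho$-solution is a function $\om$, weakly continuous from $[0,T]$ to $L^2(\R^2)$, with $\|\om(t)\|_{L^1}+\|\om(t)\|_{L^\infty}\le M$, which satisfies
\[
\pd_t\om+\diver(u\om)=0,\qquad \om(0)=\om_0,\qquad u=\frac{ix}{|x|^2}+H*\om+f
\]
in the region $\{|x|>\rho^2\}$. In this region, $f$ is required to be divergence free, with $\na f$ bounded and $|f(t,x)|\le\rho^6|x|^{-2}$.
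\end{definition}

In particular $|f|\le\rho^2$. A $\rho$-solution is also a $\rho'$-solution for $\rho'\ge\rho$. By Lemmas \ref{lem:BS} and \ref{lem:cons}, a weak solution of \eqref{limit} is a $\rho$-solution for every $\rho$, and a weak solution outside $\cC_\e$ is one for $\rho=(C\e)^{1/6}$.

\subsection{Confinement of the trajectories}
The velocity of a $\rho$-solution is locally log-Lipschitz in $\{|x|>\rho^2\}$, so its trajectories are unique there.

\begin{lemma}\label{lem:conf}
There is $C_0\geq1$, depending only on $T$ and $M$, with the following property. Every trajectory with $|X(t_0)|\ge\rho$ for some $t_0$ is defined on $[0,T]$ and satisfies
\[
C_0^{-1}|X(t_0)|\le|X(t)|\le C_0|X(t_0)|.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a radial cutoff, equal to $0$ for $|y|\le2\rho^2$ and to $1$ for $|y|\ge3\rho^2$, with $|\na\chi|\lesssim\rho^{-2}$. Let $\zeta\in C_c^\infty(B(0,2))$ be equal to $1$ on $B(0,1)$. We set
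\[
Q(t,x)=\ln|x|+\frac{\zeta(x)}{2\pi}\int\ln\frac{|x-y|}{\jb y}\,\chi(y)\om(t,y)\,dy=\ln|x|+O(1).
\]
For $\rho^{3/2}\le|x|\le1$, we have $u=\na^\perp Q+O(\rho^2)$ and $|\na Q|\lesssim1/|x|$. For $|x|\ge1$, both $u$ and $\na Q$ are bounded. Hence $|u\cdot\na Q|\lesssim1$ for $|x|\ge\rho^{3/2}$.

To bound $\pd_tQ$, we use $\pd_t(\chi\om)+\diver(u\chi\om)=\om\,u\cdot\na\chi$. The vortex does not contribute to $u\cdot\na\chi$, so the right hand side contributes $O(\rho^2L)$. In the flux, the bounded field $H*\om+f$ contributes at most $C\int(1+|x-y|^{-1})|\om|\,dy\lesssim1$. The vortex contributes at most
\[
C\int\frac{|x\cdot y^\perp|}{|x-y|^2|y|^2}\,dy\le C\int\frac{\min(|x|,|y|)}{|x-y|\,|y|^2}\,dy ,
\]
and the last integral is finite and independent of $x$, by scaling. Thus $|\frac d{dt}Q(t,X(t))|\lesssim1$ as long as $|X|\ge\rho^{3/2}$. For small $\rho$, a continuity argument shows that this radius is never reached, and the lemma follows.
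\end{proof}

Let $\cA=\{|a|\ge\rho\}$, and let $X_a(t)$ be the trajectory starting from $a\in\cA$. The map $a\mapsto X_a(t)$ is injective and preserves area. By Lemma \ref{lem:conf}, the complement of its image, which we call the \emph{core}, is contained in $\overline{B(0,C_0\rho)}$. Moreover,
\[
\om(t,X_a(t))=\om_0(a)\qquad\text{for a.e. }a\in\cA .
\]
Indeed, a test function transported by the flow is a compactly supported solution, and its product with $\om$ has constant integral. We write
\begin{equation}\label{ode}
\dot X_a=i\Omega_aX_a+v_a,\qquad \Omega_a=|X_a|^{-2},\qquad v_a=(H*\om+f)(t,X_a).
\end{equation}
The function $a\mapsto v_a$ is bounded in $L^4\cap L^\infty(\cA)$, by the Hardy-Littlewood-Sobolev inequality.

Finally, we put $C_1=2C_0^2$. If $|b|\ge C_1|a|$, then $|X_b|\ge2|X_a|$, even when the two trajectories are taken at different times or from different $\rho$-solutions.

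\subsection{The stream function along trajectories}
Let $\hat\om$ be equal to $c_0$ in the core and to $\om$ elsewhere. We define
\[
\varphi(t,x)=\frac1{2\pi}\int\ln\frac{|x-y|}{|y|}\,\hat\om(t,y)\,dy,\qquad
\psi_a(t)=\ln|X_a|+\varphi(t,X_a),\qquad m(b)=\frac{\om_0(b)-c_0}{2\pi}.
\]
Then $\varphi(t,0)=0$ and $|\na\varphi|\lesssim1$. Since the core has radius $O(\rho)$, and by \eqref{hyp},
\begin{equation}\label{vphi}
v_a=i\na\varphi(t,X_a)+O(\rho),\qquad |m(b)|\lesssim\min(|b|,1).
\end{equation}

\begin{lemma}\label{lem:psi}
For $\rho\le|a|\le1$, the function $\psi_a$ is Lipschitz, and
\begin{equation}\label{psidot}
\dot\psi_a=\re(X_a\Lambda_a)+\re N_a+O(\rho/|a|),
\end{equation}
where
\[
\Lambda_a=\int_\cA\frac{v_b\,m(b)}{X_b\,(X_b-X_a)}\,db,\qquad
N_a=iX_a\int_\cA\frac{\Omega_b\,m(b)}{X_b-X_a}\,db .
\]
\end{lemma}

\begin{proof}
The function $\hat\om-c_0$ is the image of $2\pi m(b)\,db$ under the flow. It therefore solves the continuity equation in the whole plane, with a bounded flux $u(\hat\om-c_0)$ which vanishes near the origin. We test this equation against $\ln|1-x/y|\,\zeta(y/R)$, with $\zeta$ as above. Since $u\in L^4(\{|y|\ge1\})$, the term containing $\na\zeta$ is $O(R^{-1/2})$. Letting $R\to\infty$, we get
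\[
\pd_t\varphi(t,x)=\re\int_\cA\frac{x}{X_b-x}\,\frac{\dot X_b}{X_b}\,m(b)\,db .
\]
The right hand side is continuous in $x$, uniformly in $t$, so the chain rule applies to $\psi_a$. By \eqref{vphi}, $\dot X_a$ is orthogonal to the gradient of $\ln|x|+\varphi$ up to an error $O(\rho)$, and this gradient is $O(1/|a|)$. It remains to substitute $\dot X_b/X_b=i\Omega_b+v_b/X_b$.
\end{proof}

\subsection{Velocity estimates}
The next lemma will be applied to two solutions at the same time, to one solution at two times, and to two particles of one solution.

\begin{lemma}\label{lem:diff}
Consider two $\rho$-solutions, possibly equal, each at some time in $[0,T]$. Mark the quantities of the second one by a tilde. Let $d\ge\rho$ be such that $|X_b-\tilde X_b|\le d$ for all $b\in\cA$. Let $|x-x'|\le d$, and let $a,a'\in\cA$ satisfy $|X_a-\tilde X_{a'}|\le d$. Then
\begin{equation}\label{dv}
|\na\varphi(x)-\na\tilde\varphi(x')|+|v_a-\tilde v_{a'}|\lesssim Ld .
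\end{equation}
If moreover $|a|,|a'|\le1$, then
\begin{equation}\label{dLN}
|\Lambda_a|\lesssim1,\qquad |N_a|\lesssim L|a|,\qquad
|\Lambda_a-\tilde\Lambda_{a'}|\lesssim L^2d,\qquad |N_a-\tilde N_{a'}|\lesssim Ld .
\end{equation}
\end{lemma}

\begin{proof}
We start from the usual log-Lipschitz estimate
\begin{equation}\label{kernel}
\int_\cA\Bigl|\frac1{X_b-x}-\frac1{\tilde X_b-x'}\Bigr|\,|n_b|\,db\lesssim Ld\,(\|n\|_{L^4}+\|n\|_{L^\infty}).
\end{equation}
To check it, note that both flows preserve area. On the set $\{|X_b-x|\le4d\}$, each of the two kernels has integral $O(d)$. Elsewhere their difference is at most $4d|X_b-x|^{-2}$, and we use the $L^\infty$ norm where $|X_b-x|\le1$ and the $L^4$ norm beyond. Taking $n=\om_0$, and noting that the cores contribute $O(\rho)$, we obtain \eqref{dv}.

Let $r=|a|\le1$. Changing variables to $y=X_b$ and separating the regions $|b|\le r/C_1$, $|b|\approx r$ and $|b|\ge C_1r$, we find
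\begin{equation}\label{basic}
\int_\cA\Bigl(\frac1{|b|}+\frac r{|b|^2}\Bigr)\frac{db}{\jb b\,|X_b-X_a|}\lesssim L .
\end{equation}

For $\Lambda_a$, the density is $n_b=v_bm(b)/X_b$. It satisfies
\[
|n_b|\lesssim\frac{|v_b|}{\jb b},\qquad |n_b-\tilde n_b|\lesssim\frac{|v_b-\tilde v_b|}{\jb b}+\frac d{|b|\jb b}.
\]
The first bound gives $|\Lambda_a|\lesssim1$. In $\Lambda_a-\tilde\Lambda_{a'}$, the change of kernel costs $O(Ld)$ by \eqref{kernel}. The term $d/(|b|\jb b)$ costs $O(Ld)$ by \eqref{basic}. The term with $v_b-\tilde v_b$ costs $O(L^2d)$ on $\{|b|\le\rho^{-2}\}$ by \eqref{dv}. On the complement, it costs $O(\rho)$ by H\"older's inequality and the $L^4$ bound.

For $N_a$, the density $n_b=\Omega_bm(b)$ satisfies
\[
|n_b|\lesssim\frac1{|b|\jb b},\qquad |n_b-\tilde n_b|\lesssim\frac d{|b|^2\jb b}.
\]
Thus $|N_a|\lesssim Lr$ by \eqref{basic}. This also gives the last estimate of \eqref{dLN} if $d\ge|X_a|/8$, because then $|a|,|a'|\lesssim d$. Assume $d<|X_a|/8$. By \eqref{basic}, the changes of the factor $X_a$ and of the density cost $O(Ld)$. On $\{|b|\ge r/C_1\}$, the density is $O(1/r)$ in $L^4\cap L^\infty$, so the change of kernel costs $O(Ld)$ by \eqref{kernel}. On $\{|b|\le r/C_1\}$, the kernels differ by $O(d/r^2)$ and the density has integral $O(r)$, so the cost is $O(d)$.
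\end{proof}

If $\delta\le r\le1$, then $\rho/r\le r\delta$. Suppose that, in Lemma \ref{lem:diff}, we have $|a|,|a'|\le1$, $|a|\approx|a'|\approx r$ and $d\ge r\delta$. Then \eqref{psidot} and \eqref{dLN} give
\begin{equation}\label{crude}
|\dot\psi_a|\lesssim Lr,\qquad |\dot\psi_a-\dot{\tilde\psi}_{a'}|\lesssim(L+rL^2)\,d .
\end{equation}

\section{Stability of the limit system}\label{sec:stab}

In this section, $\om$ and $\tilde\om$ are two $\rho$-solutions. For any quantity $F$ attached to $\om$, we write $[F]=F-\tilde F$. The main estimate is the following.

\begin{proposition}\label{prop:step}
There is $\tau>0$, depending only on $T$ and $M$, such that the following holds for small $\rho$ and any $t_0\in[0,T]$. If $\sup_{\cA}|[X_a](t_0)|\le\rho$, then
\[
\sup_{\cA}|[X_a](t)|\le\rho^{1/6}\qquad\text{for }t_0\le t\le\min(t_0+\tau,T).
\]
\end{proposition}

We measure the distance between the two solutions by the nondecreasing function
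\begin{equation}\label{dist}
d(t)=\delta+\sup_{t_0\le s\le t}\Bigl(\sup_{a\in\cA}|[X_a](s)|+\sup_{\delta\le|a|\le1}\frac{|[\psi_a](s)|}{L|a|}\Bigr).
\end{equation}
Lemma \ref{lem:diff} applies with $d=d(t)$. Since $\varphi$ and $\tilde\varphi$ vanish at the origin, it gives
\begin{equation}\label{dphi}
|\varphi(t,x)-\tilde\varphi(t,x)|\lesssim L|x|\,d .
\end{equation}
At time $t_0$, the lemma applies with $\rho$ in place of $d$. Thus $|[\psi_a](t_0)|\lesssim\rho/|a|+L\rho$ for $\delta\le|a|\le1$, and $d(t_0)\lesssim\delta$.

Below, $r=|a|$, and identities involving time derivatives hold almost everywhere.

\subsection{Position estimate}
The fluid streams past the vortex with a velocity of order one. This creates a term of size $|[X_a]|/r$ in the derivative of $|[X_a]|$. The weight $|X_a||\tilde X_a|$ cancels it.

\begin{lemma}\label{lem:pos}
For all $a\in\cA$, we have $|[X_a](t)|\lesssim\delta+L\int_{t_0}^td(s)\,ds$.
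\end{lemma}

\begin{proof}
If $r\le\delta$, this follows from Lemma \ref{lem:conf}. If $r\ge1$, then \eqref{ode} and \eqref{dv} give $|[\dot X_a]|\lesssim Ld$. Let $\delta\le r\le1$. We drop the index $a$ and set
\[
Z=X-\tilde X,\quad S=X+\tilde X,\quad P=|X||\tilde X|\approx r^2,\quad q=\ln\frac{|X|}{|\tilde X|},\quad g=\na\varphi(t,0).
\]
We have $|Z|\lesssim\min(r,d)$ and $|q|+|g|\lesssim1$. By \eqref{dv}, $|\na\varphi-g|\lesssim Lr$ on $B(0,C_0r)$. Together with \eqref{dphi}, this gives $[\psi]=q+g\cdot Z+O(rLd)$. As $|[\psi]|\le rLd$ by \eqref{dist}, we obtain
\begin{equation}\label{q}
\sinh q=-g\cdot Z+O(rLd),\qquad |q|\lesssim Ld .
\end{equation}

It suffices to consider times at which $Z\ne0$. Let $\xi=Z/|Z|$. Then $\xi\cdot iX=\xi\cdot i\tilde X=\frac12\xi\cdot iS$ and $[\Omega]=-2P^{-1}\sinh q$. By \eqref{ode}, \eqref{dv} and \eqref{q},
\[
\frac d{dt}|Z|=\frac{(\xi\cdot iS)(g\cdot Z)}{P}+O(Ld).
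\]
Expanding $g\cdot iS$ in the basis $(\xi,i\xi)$, we find
\[
(\xi\cdot iS)(g\cdot Z)=|Z|\,g\cdot iS-(g\cdot i\xi)(Z\cdot S),\qquad Z\cdot S=2P\sinh q=O(PLd).
\]
Hence $\frac d{dt}|Z|=P^{-1}|Z|\,g\cdot iS+O(Ld)$.

On the other hand, $v=ig+O(rL)$ and $\tilde v=ig+O(rL+Ld)$. Therefore
\[
|Z|\frac{\dot P}{P}=|Z|\Bigl(\frac{v\cdot X}{|X|^2}+\frac{\tilde v\cdot\tilde X}{|\tilde X|^2}\Bigr)
=\frac{|Z|}{P}\,ig\cdot(e^{-q}X+e^q\tilde X)+O(Ld)=\frac{|Z|}P\,ig\cdot S+O(Ld).
\]
Since $ig\cdot S=-g\cdot iS$, the two main terms cancel, and $\frac d{dt}(P|Z|)=O(r^2Ld)$. We integrate in time and divide by $P$.
\end{proof}

\subsection{Stream function estimate}

\begin{lemma}\label{lem:action}
For $\delta\le r\le1$, we have
\[
|[\psi_a](t)|\lesssim r\Bigl(L\delta+(\ln L)\,d(t)+L^2\int_{t_0}^td(s)\,ds\Bigr).
\]
\end{lemma}

\begin{proof}
If $r\ge1/L$, then \eqref{crude} gives $|[\dot\psi_a]|\lesssim rL^2d$, which is enough. From now on,
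\[
\delta\le r\le1/L .
\]
Let us call a function of time \emph{admissible} if it can be written $\dot J+R$, with $J$ Lipschitz and
\[
|J|\lesssim r^2L\ln(1/r)\,d,\qquad |R|\lesssim rL^2d .
\]
Since $rL\ln(1/r)\le\ln L$, it suffices to prove that $[\dot\psi_a]$ is admissible. The error term of \eqref{psidot} is $O(r\delta)$, so it is admissible. We treat the term with $\Lambda_a$ in the first step, and the term with $N_a$ in the other three.

\medskip
{\bf First step: the slowly varying term.}
By \eqref{dLN}, $[X_a\Lambda_a]=[X_a]\Lambda_a+O(rL^2d)$. If $|t-s|\le r^2$, then $|X_b(t)-X_b(s)|\lesssim r$ for every $b\in\cA$. For $|b|\le r$ this is Lemma \ref{lem:conf}, and for $|b|\ge r$ the speed is $O(1/r)$. Lemma \ref{lem:diff} then gives $|\Lambda_a(t)-\Lambda_a(s)|\lesssim rL^2$. Consequently, the average
\[
\Lambda^\sharp(t)=r^{-2}\int_t^{t+r^2}\Lambda_a(\min(s,T))\,ds
\]
satisfies $|\Lambda^\sharp|\lesssim1$, $|\Lambda^\sharp-\Lambda_a|\lesssim rL^2$ and $|\dot\Lambda^\sharp|\lesssim L^2/r$.

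Let $W=-i|X_a|^2X_a$. By \eqref{ode},
\[
\dot W=X_a-i|X_a|^2v_a-2i(X_a\cdot v_a)X_a .
\]
Thus $[X_a]=[\dot W]+O(rd)$ and $|[W]|\lesssim r^2d$. It follows that
\[
[X_a\Lambda_a]=\frac d{dt}\bigl(\Lambda^\sharp[W]\bigr)+O(rL^2d),
\]
and the real part of this function is admissible.

\medskip
{\bf Second step: distant particles.}
Let $\cD=iy\cdot\na_y$ be the angular derivative in $y$. Since $\cD\ln|x-y|=\re\frac{ix}{y-x}$, we have
\begin{equation}\label{N}
\re N_a=\int_\cA\Omega_b\,\bigl(\cD\ln|x-y|\bigr)(X_a,X_b)\,m(b)\,db .
\end{equation}
If $k(x,y)$ is invariant under simultaneous rotations of $x$ and $y$, then $ix\cdot\na_xk=-\cD k$. Hence
\begin{equation}\label{rot}
\frac d{dt}k(X_a,X_b)=(\Omega_b-\Omega_a)\,\cD k+v_a\cdot\na_xk+v_b\cdot\na_yk .
\end{equation}

Let $\cB=\{r/C_1\le|b|\le C_1r\}$. We first consider the labels $b\in\cA\setminus\cB$, and we set
\[
(k,\mu)=\begin{cases}\bigl(\ln|1-x/y|,\ r^3/|b|^3\bigr)&\text{if }|b|>C_1r,\\[2pt]
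\bigl(\ln|1-y/x|,\ |b|/r\bigr)&\text{if }|b|<r/C_1,\end{cases}
\qquad K=\frac{|x|^2}{|x|^2-|y|^2}\,k .
\]
In both cases $\cD k=\cD\ln|x-y|$. Applying \eqref{rot} to $K$, we get
\[
\Omega_b\,\cD k=\frac d{dt}K(X_a,X_b)-v_a\cdot\na_xK-v_b\cdot\na_yK .
\]
On the product of the two annuli given by Lemma \ref{lem:conf}, we have $|\na_x^j\na_y^lK|\lesssim\mu\,r^{-j}|b|^{-l}$ for $j+l\le2$. Two points of an annulus are joined inside it by a path of length comparable to their distance. With $r_*=\min(r,|b|)\le1/L$, we deduce from \eqref{dv} that
\[
|[K(X_a,X_b)]|\lesssim\frac{\mu d}{r_*},\qquad
|[v_a\cdot\na_xK+v_b\cdot\na_yK]|\lesssim\frac{\mu Ld}{r_*}+\frac{\mu d}{r_*^2}\lesssim\frac{\mu d}{r_*^2}.
\]
By \eqref{vphi},
\[
\int_{\cA\setminus\cB}\mu\,r_*^{-j}\,|m(b)|\,db\lesssim r^{3-j}\ln(1/r)\qquad(j=1,2).
\]
So the contribution of $\cA\setminus\cB$ to $[\re N_a]$ is admissible.

\medskip
{\bf Third step: neighbouring particles, construction of the corrector.}
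For $b\in\cB$, we have $|X_a-X_b|\le\ell_1/2$, where $\ell_1=4C_0C_1r$. Let $\phi$ be smooth and radial, equal to $-1$ on $B(0,1/2)$ and to $0$ outside $B(0,1)$. Set $\phi_\ell=\phi(\cdot/\ell)$ and $k_\ell(x,y)=\phi_\ell(x-y)$. Then
\[
\na\ln|z|=\int_0^{\ell_1}\na\phi_\ell(z)\,\frac{d\ell}\ell\qquad\text{for }0<|z|\le\ell_1/2 .
\]
The contribution of $\cB$ to \eqref{N} is therefore
\[
\int_0^{\ell_1}I_\ell\,\frac{d\ell}\ell,\qquad I_\ell=\int_\cB\Omega_b\,\cD k_\ell\;m(b)\,db .
\]
Here and below, $k_\ell$ and $\cD k_\ell$ are evaluated at $(X_a,X_b)$, and $\na\phi_\ell$ at $X_a-X_b$. We have $|I_\ell|\lesssim r^{-2}\cdot(r/\ell)\cdot r\cdot\ell^2=\ell$. The scales $\ell\le r\delta$ thus contribute $O(r\delta)$, which is admissible.

The remaining scales have measure $O(L)$ for $d\ell/\ell$. It is therefore enough to write, for each $\ell\in[r\delta,\ell_1]$ and each of the two solutions, $I_\ell=\dot J_\ell+R_\ell$ with
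\begin{equation}\label{goal}
|[J_\ell]|\lesssim r^2\ln(1/r)\,d,\qquad |[R_\ell]|\lesssim r\ln(1/r)\,d .
\end{equation}

Formula \eqref{rot} suggests dividing by $\Omega_b-\Omega_a$. We use instead a divisor built from the stream function, which varies more slowly, and we regularize it. Set
\[
h=e^{-2\psi_b}-e^{-2\psi_a},\qquad E=\Omega_b-\Omega_a-h,\qquad w=\frac{\ell}{r^2},\qquad \sigma(h)=\frac h{h^2+w^2},
\]
and define
\[
J_\ell=\int_\cB\Omega_b\,\sigma(h)\,k_\ell\;m(b)\,db .
\]
By \eqref{rot}, $\frac d{dt}k_\ell=(h+E)\cD k_\ell+(v_a-v_b)\cdot\na\phi_\ell$. Hence $R_\ell=I_\ell-\dot J_\ell$ is given by
\begin{equation}\label{R}
\begin{split}
R_\ell=\int_\cB\Bigl\{&\Omega_b\bigl(1-h\sigma(h)-E\sigma(h)\bigr)\cD k_\ell
-\Omega_b\,\sigma(h)\,(v_a-v_b)\cdot\na\phi_\ell\\
&-\bigl(\dot\Omega_b\,\sigma(h)+\Omega_b\,\sigma'(h)\,\dot h\bigr)k_\ell\Bigr\}\,m(b)\,db .
\end{split}
\end{equation}

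\medskip
{\bf Fourth step: proof of \eqref{goal}.}
Let
\[
\Theta=\frac{r\ell}{r\ell+\bigl||X_b|-|X_a|\bigr|}.
\]
Since $b\mapsto X_b$ preserves area, integration in polar coordinates gives
\begin{equation}\label{Theta}
\int_{\cB\cap\{|X_a-X_b|\le2\ell\}}\Theta\,db\lesssim\ell\int_0^{2\ell}\frac{r\ell}{r\ell+s}\,ds\lesssim r\ell^2\ln(1/r).
\end{equation}
We claim that, for $b\in\cB$ with $|X_a-X_b|\le4\ell$, each factor $F$ in the following table is bounded by a constant times its listed size.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
F&\Omega_b&\dot\Omega_b&k_\ell&\na\phi_\ell&\cD k_\ell&v_a-v_b\\ \hline
\text{size}&r^{-2}&r^{-3}&1&1/\ell&r/\ell&L\ell
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
F&E&\dot h&1-h\sigma(h)&\sigma(h)&\sigma'(h)\\ \hline
\text{size}&w&Lw&\Theta&\Theta/w&\Theta/w^2
\end{array}
\]
The first row follows from \eqref{dv} and the formulas $\dot\Omega_b=-2\Omega_b^2\,X_b\cdot v_b$ and $\cD k_\ell=-iX_b\cdot\na\phi_\ell$. Next, $E=p(X_b)-p(X_a)$, where
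\[
p(x)=|x|^{-2}\bigl(1-e^{-2\varphi(t,x)}\bigr).
\]
Since $|\varphi|\lesssim|x|$ and $|\na\varphi|\lesssim1$, we have $|\na p|\lesssim r^{-2}$ for $|x|\approx r$. So $|E|\lesssim w$. As $|\Omega_b-\Omega_a|\approx r^{-3}\bigl||X_b|-|X_a|\bigr|$, this implies
\[
w+|h|\approx w/\Theta,\qquad |h|\lesssim\ell/r^3,
\]
which gives the last three entries. Finally,
\[
\dot h=2e^{-2\psi_a}(\dot\psi_a-\dot\psi_b)-2h\dot\psi_b .
\]
By \eqref{crude} and $rL\le1$, we have $|\dot\psi_a-\dot\psi_b|\lesssim L\ell$ and $|\dot\psi_b|\lesssim Lr$. Hence $|\dot h|\lesssim Lw$, and the claim is proved.

We multiply these sizes, using $|m|\lesssim r$ and $L\le1/r$. The integrand of $J_\ell$ is $O(r\Theta/\ell)$, and each term in the integrand of \eqref{R} is $O(\Theta/\ell)$. By \eqref{Theta},
\begin{equation}\label{size}
|J_\ell|\lesssim r^2\ell\ln(1/r),\qquad |R_\ell|\lesssim r\ell\ln(1/r),
\end{equation}
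and the same bounds hold for the second solution. With $c_1=(4C_0C_1^2)^{-1}$, this proves \eqref{goal} at the times when $d\ge c_1\ell$.

Suppose now that $d<c_1\ell$. Then $\delta\le d\le r/C_1$, so all labels $b\in\cB$ satisfy $\delta\le|b|\le1$. By \eqref{dist},
\begin{equation}\label{dpsi}
|[\psi_a]|+|[\psi_b]|\lesssim rLd\le d .
\end{equation}
The integrands of both solutions vanish unless $|X_a-X_b|\le2\ell$, and in that case $|\tilde X_a-\tilde X_b|\le4\ell$. We check that, on this set, every factor of the table satisfies
\begin{equation}\label{relative}
|[F]|\lesssim(\text{size of }F)\cdot d/\ell .
\end{equation}
\begin{itemize}
\item For $\Omega_b$, $k_\ell$, $\na\phi_\ell$ and $\cD k_\ell$, this is the mean value theorem, since $\ell\lesssim r$.
\item By \eqref{dv}, $|[v_a-v_b]|\lesssim Ld$ and $|[\dot\Omega_b]|\lesssim r^{-3}(d/r+Ld)\lesssim r^{-3}d/\ell$.
\item By \eqref{dphi} and the bound on $\na p$, we have $|[E]|\lesssim r^{-2}(d+rLd)\lesssim wd/\ell$.
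\item By \eqref{crude} and \eqref{dpsi}, $|[e^{-2\psi_b}\dot\psi_b]|\lesssim r^{-2}(Ld+rLd)$, and likewise for $a$. Thus $|[\dot h]|\lesssim Lwd/\ell$.
\item By \eqref{dpsi}, $|[h]|\lesssim d/r^2=wd/\ell\le w$. So $w+|s|\approx w/\Theta$ for all $s$ between $h$ and $\tilde h$, and in particular $\tilde\Theta\approx\Theta$. On this interval, the derivatives of $1-s\sigma(s)$, $\sigma(s)$ and $\sigma'(s)$ are $O(\Theta/w)$, $O(\Theta/w^2)$ and $O(\Theta/w^3)$ respectively. This gives \eqref{relative} for the last three factors.
\end{itemize}
The weight $m(b)$ is the same for both solutions. By the product rule and \eqref{Theta}, $[J_\ell]$ and $[R_\ell]$ satisfy the bounds \eqref{size} multiplied by $d/\ell$. This is \eqref{goal}, and the lemma is proved.
\end{proof}

\subsection{Conclusion of the stability estimate}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Lemmas \ref{lem:pos} and \ref{lem:action} give
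\[
d(t)\le C\delta+C\,\frac{\ln L}{L}\,d(t)+CL\int_{t_0}^td(s)\,ds .
\]
For small $\rho$, the middle term is absorbed by the left hand side. By Gronwall's lemma,
\[
d(t)\le C'\delta e^{C'L(t-t_0)}=C'\rho^{\frac13-C'(t-t_0)} .
\]
We take $\tau=1/(12C')$ and $\rho$ so small that $C'\rho^{1/4}\le\rho^{1/6}$.
\end{proof}

\begin{theorem}\label{thm:stab}
There is $\kappa_0>0$, depending only on $T$ and $M$, such that for small $\rho$ any two $\rho$-solutions satisfy, for all $t\in[0,T]$,
\[
\sup_{|a|\ge\rho^{\kappa_0}}|X_a(t)-\tilde X_a(t)|\le\rho^{\kappa_0},\qquad
\|H*\om(t)-H*\tilde\om(t)\|_{L^\infty(\R^2)}\le\rho^{\kappa_0/2}.
\]
\end{theorem}

\begin{proof}
Let $n=\lceil T/\tau\rceil$, $\kappa_0=6^{-n}$ and $\rho_j=\rho^{6^{-j}}$. Both functions are $\rho_j$-solutions for $0\le j\le n$, and their trajectories do not depend on $j$. The trajectories agree at time $0$. We apply Proposition \ref{prop:step} with $\rho_j$ and $t_0=j\tau$, for $j=0,\dots,n-1$ in turn. This gives the first estimate. We then apply \eqref{dv} with $\rho_n$ in place of both $\rho$ and $d$. As $H*\om=i\na\varphi+O(\rho_n)$, the second norm is $O(\rho_n\ln(1/\rho_n))$, which is at most $\rho_n^{1/2}$ for small $\rho$.
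\end{proof}

\section{Passing to the limit}\label{sec:limit}

\subsection{Strong compactness}
In this subsection, $\gamma\in\R$ and $\om_0\in L^1\cap L^\infty$ are arbitrary. We prove the last assertion of Theorem \ref{main}.

Let $\e=\e_k\to0$. By Lemma \ref{lem:cons}, $\om^\e$ is bounded in $L^\infty(\R^+;L^1\cap L^\infty)$. By Lemma \ref{lem:BS}, $u^\e$ is bounded on compact subsets of $\R^2\setminus\{0\}$ for small $\e$. Hence $t\mapsto\int\vartheta\,\om^\e(t)$ is Lipschitz, uniformly for small $\e$, for each $\vartheta\in C_c^\infty(\R^2\setminus\{0\})$. These functions $\vartheta$ are dense in $L^2$. By Ascoli's theorem, there are a subsequence and a weakly continuous $\om\in L^\infty(\R^+;L^1\cap L^\infty)$, with $\om(0)=\om_0$, such that
\[
\om^{\e_k}(t_k)\rightharpoonup\om(t)\quad\text{in }L^q,\ 1<q<\infty,\qquad\text{whenever }t_k\to t .
\]
Since $H\in L^{4/3}+L^4$, the fields $H*\om^\e$ converge to $H*\om$ pointwise and boundedly. Together with \eqref{feps}, this lets us pass to the limit in the transport equation in $\R^2\setminus\{0\}$. The radial cutoffs which satisfy \eqref{noflux} extend the equation to $\R^2$. So $\om$ is a weak solution of \eqref{limit}.

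By Lemma \ref{lem:cons},
\[
\|\om^{\e_k}(t_k)\|_{L^q}=\|\om_0\|_{L^q(\Pi_{\e_k})}\to\|\om_0\|_{L^q}=\|\om(t)\|_{L^q}\qquad(q=1,2).
\]
Thus $\om^{\e_k}(t_k)\to\om(t)$ strongly in $L^2$, then in $L^1$, and then in every $L^q$ with $q<\infty$. As the sequence $t_k\to t$ is arbitrary, this proves (b). It follows that $H*\om^\e\to H*\om$ uniformly on $[0,T]\times\R^2$. Finally,
\begin{equation}\label{final}
u^\e-u=H*(\om^\e-\om)+f^\e\qquad\text{in }\Pi_\e,
\end{equation}
while $\|u\|_{L^p(\cC_\e)}\to0$ uniformly in time for $p<2$. Point (a) now follows from \eqref{feps}.

\subsection{Proof of Theorems \ref{unique} and \ref{main}}
Weak solutions outside obstacles exist by \cite{GVL}, so the previous subsection provides a weak solution of \eqref{limit}.

If $\gamma=0$, this solution is unique for all $\om_0\in L^1\cap L^\infty$, by Yudovich's theorem \cite{Yud,MP2}. If $\gamma\ne0$ and \eqref{hyp} holds, two weak solutions of \eqref{limit} are $\rho$-solutions for every small $\rho$. Letting $\rho\to0$ in Theorem \ref{thm:stab}, we find that they have the same velocity, hence the same vorticity. This proves Theorem \ref{unique}.

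All subsequences in the previous subsection therefore have the same limit, so (a) and (b) hold for the whole family. For (c), recall that $\om^\e$ and $\om$ are both $\rho$-solutions with $\rho=(C\e)^{1/6}$. We conclude from \eqref{final}, \eqref{feps} and Theorem \ref{thm:stab}, with $\kappa=\kappa_0/12$. \qed

\begin{remark}\label{rem:limit}
The proof uses the exponent $1$ in \eqref{hyp} in full. If we only had $|m(b)|\lesssim|b|^\alpha$ with $\alpha<1$, our bound for the term $E\sigma(h)$ in \eqref{R} would lose a factor $r^{\alpha-1}$. The growth rate in Gronwall's lemma would then be a negative power of $\rho$. The quantity $E$ measures the deviation of the streamlines from concentric circles, which is caused by the flow past the fixed vortex. We do not know whether uniqueness can fail for such data, and we make no claim that \eqref{hyp} or the exponent $\kappa$ is optimal.
\end{remark}

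\section*{List of notations}

\subsection*{Domains}
$\cC_\e$ is the obstacle and $\Pi_\e=\R^2\setminus\cC_\e$. The set of labels is $\cA=\{|a|\ge\rho\}$, and $\cB=\{r/C_1\le|b|\le C_1r\}$, where $r=|a|$.

\subsection*{Parameters}
$\rho$ is the accuracy in Definition \ref{def:rho}, $\delta=\rho^{1/3}$ and $L=\ln(1/\rho)$. The constant $C_0$ comes from Lemma \ref{lem:conf}, and $C_1=2C_0^2$.

\subsection*{Functions}
$X_a$, $\Omega_a$ and $v_a$ are as in \eqref{ode}. The functions $\varphi$, $\psi_a$ and $m$ are defined before \eqref{vphi}, and $\Lambda_a$, $N_a$ in Lemma \ref{lem:psi}. The bracket $[F]=F-\tilde F$ is the difference between two solutions, and $d(t)$ is their distance \eqref{dist}.

\end{document}
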